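\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{cond}{Condition}

\title{Multivariate Output Analysis for Markov Chain Monte Carlo\\ under the Central Limit Theorem Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov chain Monte Carlo simulation is often stopped when a confidence ellipsoid built from batch means becomes small. Vats, Flegal and Jones justified this practice under a moment condition, a polynomial rate of convergence, and a batch size restriction involving an unknown exponent. We determine what is required. For a Harris ergodic chain obeying a central limit theorem (CLT), their stopping rule is valid for every strongly consistent covariance estimator if and only if the largest centered partial sum is $O_P(\sqrt n)$. This is strictly weaker than a functional CLT. For a polynomially ergodic chain of any order, batch means is strongly consistent, uniformly over batchings, if and only if one functional of a regeneration tour is integrable. Neither condition follows from the CLT, but two small changes make both unnecessary. A trimmed batch means estimator converges almost surely to the CLT covariance whenever the CLT holds, and diverges otherwise. This is true for all batch sizes $b_n\to\infty$ with $b_n=O(n/\log n)$, a range that cannot be enlarged. With this estimator and a delay in the stopping rule, the CLT alone gives the nominal coverage at the oracle run length.
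\end{abstract}

\section{Introduction}\label{sec:intro}

An estimate produced by Markov chain Monte Carlo (MCMC) should come with a measure of its error, and that measure is commonly used to decide when to stop sampling. The theory behind this practice assumes considerably more than the limit theorem on which the error measure is based. We study how much of the excess is necessary.

Let $F$ be a distribution on a standard Borel space $\mathcal X$, let $g:\mathcal X\to\mathbb R^p$ be $F$-integrable, and put $\theta=\E_Fg$. Throughout, $X=\{X_t,\,t\ge0\}$ is a Harris ergodic (aperiodic and positive Harris recurrent) chain with kernel $P$, invariant distribution $F$, and arbitrary initial distribution. Write $Y_t=g(X_t)$, $\theta_n=n^{-1}\sum_{t=1}^nY_t$ and $S_n=n(\theta_n-\theta)$. We say that the \emph{CLT holds} if, for some positive semidefinite $\Sigma$,
\begin{equation}\label{eq:clt}
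\sqrt n(\theta_n-\theta)\overset{d}{\to}N_p(0,\Sigma).
\end{equation}
The chain is \emph{polynomially ergodic of order $m$} if $\|P^n(x,\cdot)-F\|_{TV}\le V(x)n^{-m}$ with $\E_FV<\infty$.

Extending Glynn and Whitt (1992) and Jones et al.\ (2006), Vats, Flegal and Jones (2019) proposed to stop when a confidence ellipsoid for $\theta$ has small volume. They assume
\begin{equation}\label{eq:vfj}
\E_F\|g\|^{2+\delta}<\infty\quad\text{and polynomial ergodicity of order }m>1+2/\delta .
\end{equation}
Their Theorem 1 shows that the rule is asymptotically valid when $\Sigma$ is estimated with strong consistency. Their Theorem 2 shows that the multivariate batch means (mBM) estimator is strongly consistent if the batch size $b_n$ grows faster than $n^{1-2\lambda}\log n$, for an unknown $\lambda>0$, and polynomially slower than $n$.

Later work has mostly sharpened the strong invariance principle that determines $\lambda$; see Banerjee and Vats (2022), Li and Qin (2024), and Pengel, Yang and Zhou (2024). That approach needs more than two moments, a rate of convergence, and a polynomial lower bound on $b_n$. Related estimators have been treated under drift conditions (Atchad\'e, 2011) and functional dependence conditions (Wu, 2009; Ge and Liu, 2026). Validity of the stopping rule is usually derived from a functional CLT (FCLT); see Blanchet, Glynn and Yang (2026) for a recent account and an extension based on subsampling. In contrast, the CLT itself has exact characterizations (Chen, 1999; Glynn and Whitt, 2002; Bednorz, {\L}atuszy\'nski and Lata{\l}a, 2008; Brown, Rosenthal and Zhou, 2026).

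We first replace \eqref{eq:vfj} in both theorems of Vats et al.\ by a necessary and sufficient condition. For the stopping rule it is $\max_{k\le n}\|S_k\|=O_P(\sqrt n)$. For the mBM estimator it is integrability of the largest sum of squared batch sums that fits inside a regeneration tour. Here consistency is uniform over batchings, and the converse uses a very mild moment condition on the tour length.

It is then natural to ask whether \eqref{eq:clt} is enough by itself. For the original procedure we show that it is not. It is enough after two changes: outlying batches are discarded, and the stopping criterion is evaluated on an initial fraction of the run. Neither change needs any information about the chain. The resulting estimator resembles the sample variance of independent data, in that it converges almost surely to the CLT covariance when there is one and diverges when there is not.

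After an example, Section~\ref{sec:term} treats termination and Section~\ref{sec:ess} the effective sample size. Both take a strongly consistent estimator as given, and Section~\ref{sec:mbm} supplies one. Section~\ref{sec:ex} contains counterexamples and Section~\ref{sec:disc} a discussion. Proofs are in the supplementary material. From here on, $\log x$ means $\max(1,\ln x)$, $\|\cdot\|$ is the Euclidean norm, and $|\cdot|$ applied to a matrix is the determinant.

\subsection{An Illustrative Example}\label{sub:tent}

Consider a chain with two \emph{sign states}, at which $g=1$ and $g=-1$. After a sign state the chain draws an integer $L\ge0$, independently of the past. It then makes $L$ steps with $g=1$ and $L$ steps with $g=-1$, and moves to a uniformly chosen sign state. During this excursion the partial sums trace a tent of height $L$. If $\Pr(L=0)>0$ and $\E L<\infty$, the chain is Harris ergodic and $\theta=0$. Completed tents contribute nothing to $S_n$, and the CLT holds with $\Sigma=1/(1+2\E L)$.

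Take $\Pr(L\ge l)=(l+1)^{-\kappa}$ with $\kappa>1$. The conditions developed below give the following picture (see Section~\ref{sub:details}).
\begin{center}
\begin{tabular}{l|ccc}
\hline
 & $\kappa>2$ & $\kappa=2$ & $1<\kappa<2$\\ \hline
FCLT & yes & no & no\\
Original rule valid for all strongly consistent estimators & yes & yes & no\\
mBM uniformly strongly consistent & yes & no & no\\
Trimmed mBM strongly consistent, delayed rule valid & yes & yes & yes\\ \hline
\end{tabular}
\end{center}
Tall tents occupy a vanishing fraction of the time, so they do not affect the CLT. They can nevertheless dominate a sum of squares, and a stopping time can land on one.

\section{Termination Rules}\label{sec:term}

In this section the CLT holds with $\Sigma$ positive definite. Let $\Sigma_n$, $K_n$ and $q_n$ be functions of $X_0,\dots,X_n$ such that, with probability 1,
\begin{equation}\label{eq:cons}
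\Sigma_n\to\Sigma,\qquad K_n\to K\in(0,\infty),\qquad q_n\to\chi^2_{1-\alpha,p}.
\end{equation}
The constant $K$ is the relative metric of Vats et al., and $q_n$ is typically a Hotelling quantile. The confidence region and the $p$th root of its volume are
\[
C_\alpha(n)=\{\vartheta: n(\theta_n-\vartheta)^T\Sigma_n^{-1}(\theta_n-\vartheta)<q_n\},\qquad
V_n=c_p(q_n/n)^{1/2}|\Sigma_n|^{1/2p},
\]
where $c_p^p$ is the volume of the unit ball. For a fixed $n^*\ge1$, the relative fixed-volume rule stops at
\[
T^*(\epsilon)=\inf\{n\ge n^*: V_n+n^{-1}\le\epsilon K_n\}.
\]
A rule $T(\epsilon)$ is \emph{asymptotically valid} if $\Pr[\theta\in C_\alpha(T(\epsilon))]\to1-\alpha$ as $\epsilon\to0$. An oracle that knew $\Sigma$ and $K$ would stop at
\[
n_\epsilon=c_p^2\,\chi^2_{1-\alpha,p}\,|\Sigma|^{1/p}/(\epsilon K)^2 .
\]

\begin{cond}\label{c:max}
The sequence $n^{-1/2}\max_{k\le n}\|S_k\|$ is bounded in probability.
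\end{cond}

\begin{theorem}\label{t:rule}
Suppose the CLT holds with $\Sigma$ positive definite, and that \eqref{eq:cons} holds. Then $T^*(\epsilon)/n_\epsilon\to1$ with probability 1.
\begin{enumerate}
\item[(a)] If Condition~\ref{c:max} holds, then $T^*(\epsilon)$ is asymptotically valid.
\item[(b)] If Condition~\ref{c:max} fails, there are scalars $\lambda_n=\lambda_n(X_1,\dots,X_n)\to1$ such that the rule based on the strongly consistent estimator $\lambda_n\Sigma_n$ has $\liminf_{\epsilon\to0}\Pr[\theta\in C_\alpha(T^*(\epsilon))]=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
An FCLT implies Condition~\ref{c:max}, and the case $\kappa=2$ above shows that the converse is false. Part (a) is proved by verifying the condition of Anscombe (1952), whose necessity for general random indices is due to Aldous (1978). Glynn and Whitt (1993) characterized the FCLT for regenerative processes by an $o(x^{-2})$ tail for the cycle maximum. Condition~\ref{c:max} corresponds to an $O(x^{-2})$ tail.
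\end{remark}

The failure in (b) occurs because the decision to stop can react to the current state. A delay, in the spirit of the two-stage procedure of Stein (1945), prevents this. Fix $\gamma\in(0,1)$, write $n'=\lfloor\gamma n\rfloor$, and define
\[
T^\dagger(\epsilon)=\inf\{n\ge n^*: c_p(q_{n'}/n)^{1/2}|\Sigma_{n'}|^{1/2p}+n^{-1}\le\epsilon K_{n'}\}.
\]
The reported region $C_\alpha(T^\dagger(\epsilon))$ still uses the whole run.

\begin{theorem}\label{t:delay}
Suppose the CLT holds with $\Sigma$ positive definite, and that \eqref{eq:cons} holds. Then $T^\dagger(\epsilon)$ is asymptotically valid, and $T^\dagger(\epsilon)/n_\epsilon\to1$ with probability 1.
\end{theorem}

\section{Effective Sample Size}\label{sec:ess}

Suppose also that $\Lambda=\Var_F(g)$ is finite and positive definite, and let $\Lambda_n$ be the sample covariance matrix. Vats et al.\ define $\mathrm{ESS}=n(|\Lambda|/|\Sigma|)^{1/p}$ and recommend $K_n=|\Lambda_n|^{1/2p}$. With this choice,
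\[
n_\epsilon(|\Lambda|/|\Sigma|)^{1/p}=W_{p,\alpha,\epsilon}:=c_p^2\,\chi^2_{1-\alpha,p}/\epsilon^2,
\]
which is their lower bound on the number of effective samples. By Theorem~\ref{t:delay}, the delayed rule is valid and stops with $(1+o(1))W_{p,\alpha,\epsilon}$ effective samples. Their bound therefore remains correct with two moments and no rate of convergence.

Theorem~\ref{t:trim} below has two further consequences under the CLT. The ratio of estimated to true ESS tends to one almost surely when the trimmed estimator is used. With the ordinary mBM estimator, its limit superior is at most one.

\section{Strong Consistency of Batch Means Estimators}\label{sec:mbm}

A \emph{batching} is a triple of integers $d=(a,b,r)$ with $a\ge2$ and $0\le r<b$. It skips $r$ draws and forms $a$ batches of size $b$, with endpoints $t_k=r+kb$. Let $\bar Y_k$ be the mean of $Y_t$ over $t_{k-1}<t\le t_k$, and let $\bar Y$ be the average of the $\bar Y_k$. The mBM estimator is
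\[
\Sigma_d=\frac b{a-1}\sum_{k=1}^a(\bar Y_k-\bar Y)(\bar Y_k-\bar Y)^T .
\]
For a run of length $n$ and batch size $b_n$, take $a_n=\lfloor n/b_n\rfloor$ and any $r_n\le n-a_nb_n$. Thus surplus draws may be dropped from either end. We use two conditions on a sequence of batchings.

\begin{cond}\label{c:ll}
$b\to\infty$ and $a/\log\log b\to\infty$.
\end{cond}
\begin{cond}\label{c:l}
$b\to\infty$ and $\liminf a/\log b>0$.
\end{cond}

Given $b_n\to\infty$, these say that $b_n=o(n/\log\log n)$ and $b_n=O(n/\log n)$, respectively. Both include every batch size allowed by Vats et al. Each result below holds on one event of probability 1 for \emph{all} sequences in the stated class, so the batching may be chosen from the data.

We need the regeneration structure of the chain (Nummelin, 1984). There are an integer $m_0\ge1$, a probability measure $\nu$, and a function $\beta:\mathcal X\to[0,1]$ with $\E_F\beta>0$, such that $P^{m_0}(x,\cdot)\ge\beta(x)\nu(\cdot)$. As in Mykland, Tierney and Yu (1995), \emph{mark} each time $im_0$, $i\ge1$, independently given the chain, with probability
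\[
\beta(x)\frac{d\nu}{dP^{m_0}(x,\cdot)}(y)\qquad\text{at }(x,y)=(X_{(i-1)m_0},X_{im_0}).
\]
Let $T_0<T_1<\cdots$ be the marked times. The $j$th \emph{tour} is $\omega_j=(X_{T_{j-1}},\dots,X_{T_j})$, of length $\tau_j=T_j-T_{j-1}$. Define
\[
\Psi_j=\max\Big\{\sum_{k=1}^q\|S_{s+kb}-S_{s+(k-1)b}\|^2:\ b,q\ge1,\ T_{j-1}\le s,\ s+qb\le T_j\Big\}.
\]
The marks are used only in the analysis.

\begin{theorem}\label{t:mbm}
\begin{enumerate}
\item[(a)] If $\E\Psi_1<\infty$, then the CLT and Condition~\ref{c:max} hold. Moreover, with probability 1, $\Sigma_d\to\Sigma$ along every sequence satisfying Condition~\ref{c:ll}.
\item[(b)] If $\E\Psi_1=\infty$ and $\E[\tau_1\log\log\tau_1]<\infty$, then with probability 1, $\tr\Sigma_d\to\infty$ along some sequence satisfying Condition~\ref{c:ll}.
\item[(c)] Polynomial ergodicity of any order $m>0$ implies $\E[\tau_1\log\log\tau_1]<\infty$. Assumption \eqref{eq:vfj} implies $\E\Psi_1<\infty$.
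\end{enumerate}
\end{theorem}

\begin{remark}
Theorems~\ref{t:rule} and \ref{t:mbm} contain Theorems 1 and 2 of Vats et al. The usual regenerative assumptions control $\sum_{T_0<t\le T_1}\|Y_t-\theta\|$, whose square bounds $\Psi_1$. The condition $\E\Psi_1<\infty$ is strictly weaker, since it allows cancellation. If the excursions in Section~\ref{sub:tent} alternate between $1$ and $-1$, then $\Psi_1\le4\tau_1$, however slowly the chain mixes.
\end{remark}

To go beyond $\E\Psi_1<\infty$ the estimator must change. Let $\rho_1\le\dots\le\rho_a$ be the distances of the batch means from their coordinatewise median. Let $s$ be the largest integer in $[3a/4,a]$ for which
\begin{equation}\label{eq:kurt}
s\sum_{k\le s}\rho_k^4\le4\Big(\sum_{k\le s}\rho_k^2\Big)^2,
\end{equation}
and put $s=\lceil3a/4\rceil$ if there is none. The \emph{trimmed mBM estimator} $\widetilde\Sigma_d$ is $b$ times the sample covariance matrix of the $s$ batch means nearest the median, with ties broken by index. It equals $\Sigma_d$ whenever the full set of batches passes the kurtosis check \eqref{eq:kurt}.

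\begin{theorem}\label{t:trim}
Let $X$ be any Harris ergodic chain and let $g$ be $F$-integrable. With probability 1, the following hold along every sequence satisfying Condition~\ref{c:l}.
\begin{enumerate}
\item[(a)] If the CLT holds, then the empirical distribution of $\sqrt b(\bar Y_k-\theta)$, $k\le a$, converges weakly to $N_p(0,\Sigma)$, and
\[
\widetilde\Sigma_d\to\Sigma,\qquad \liminf\lambda_{\min}(\Sigma_d-\Sigma)\ge0 .
\]
\item[(b)] If the CLT fails, then $\tr\widetilde\Sigma_d\to\infty$ and $\tr\Sigma_d\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Convergence in probability of the distribution of block statistics is the basis of subsampling (Politis and Romano, 1994). Variance estimators using medians or absolute values of block sums appear in Wu and Zhao (2007) and Dehling et al.\ (2013). Letting the data choose the trimmed fraction is an idea from robust statistics (Gervini and Yohai, 2002). The contribution here is almost sure convergence, uniformly in the batching, with no assumption but the CLT, together with the converse.
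\end{remark}

\begin{corollary}\label{cor}
Suppose the CLT holds with $\Sigma$ positive definite, $K_n$ and $q_n$ satisfy \eqref{eq:cons}, and the batchings $d_n$ satisfy Condition~\ref{c:l}.
\begin{enumerate}
\item[(a)] With $\Sigma_n=\widetilde\Sigma_{d_n}$, the rule $T^\dagger(\epsilon)$ is asymptotically valid and $T^\dagger(\epsilon)/n_\epsilon\to1$ with probability 1.
\item[(b)] Suppose also that Condition~\ref{c:max} holds, $n\Var_F(\theta_n)\to\Sigma$, and $d_n$ is deterministic. With $\Sigma_n=\Sigma_{d_n}$, the rule $T^*(\epsilon)$ is asymptotically valid and $T^*(\epsilon)/n_\epsilon\to1$ in probability.
\end{enumerate}
\end{corollary}

Part (b) concerns the unmodified procedure of Vats et al. It assumes neither an FCLT nor strong consistency.

\section{Examples}\label{sec:ex}

Each chain below starts at a sign state and has the form described in Section~\ref{sub:tent}: fair signs separated by independent excursions that sum to zero. We take $m_0=1$ and $\nu$ uniform on the sign states. Every tour sum is then $\pm1$, so the CLT holds with $\Sigma=1/\E\tau_1$ by Lemma~\ref{l:dich}.

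\subsection{Single Tents}\label{sub:details}

In Section~\ref{sub:tent}, the range of the partial sums over a tour lies between $L$ and $L+1$, and $L^2\le\Psi_1\le(2L+1)^2$. So Condition~\ref{c:max} holds exactly when $\kappa\ge2$, by Lemma~\ref{l:tail}, and $\E\Psi_1<\infty$ exactly when $\kappa>2$. For $\kappa>2$, the tallest tent up to time $n$ is $o(\sqrt n)$, which gives the FCLT. For $\kappa\le2$, a tent of height at least $\sqrt n$ and duration $o(n)$ occurs by time $n$ with probability bounded away from zero, so the FCLT fails.

\subsection{Failure of the Original Procedure}\label{sub:fail}

Let $\Pr(L\ge l)=(l+1)^{-7/4}$. For $L\ge1$, let the excursion consist of $\lceil L^{1/2}\rceil$ tents, each with $L$ steps of size $L^{-1/4}$ up and $L$ such steps down. The mean tour length is finite, $|g|\le1$, and the height $L^{3/4}$ is square integrable. Hence $S_n$ is within $o(\sqrt n)$ of a time-changed simple random walk. The FCLT holds, and $S_n=O(\sqrt{n\log\log n})$ almost surely.

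Use the mBM estimator with $b_n=\lfloor n^{1/2}\rfloor$. By Chernoff's bound and the Borel--Cantelli lemma, eventually at least $cn^{1/8}$ of the first $n/(2\E\tau_1)$ tours have $2b_n\le L\le4b_n$. Every tent in such a tour contains one batch with mean $L^{-1/4}$ and one with mean $-L^{-1/4}$. Each of these tours therefore adds at least a constant to $\sum_k(\bar Y_k-\bar Y)^2$, and $\Sigma_n\ge c'n^{1/8}$ eventually.

It follows that $\theta\in C_\alpha(n)$ for all large $n$, almost surely. The coverage of $T^*(\epsilon)$ tends to 1, and its run length is at least of order $\epsilon^{-16/7}$, whereas $n_\epsilon$ is of order $\epsilon^{-2}$. Thus even an FCLT does not validate the original procedure. Corollary~\ref{cor}(a) does apply to this chain.

\subsection{Too Few Batches}

Condition~\ref{c:l} cannot be weakened in Theorem~\ref{t:trim}.

\begin{proposition}\label{p:sharp}
Let $a_i,b_i\to\infty$ with $a_i/\log b_i\to0$. There is a chain as in Section~\ref{sub:tent} for which, along a subsequence, $\max_{r<b_i}\widetilde\Sigma_{(a_i,b_i,r)}\to\infty$ in probability.
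\end{proposition}

\section{Discussion}\label{sec:disc}

For Harris ergodic chains, the CLT is exactly what is needed to estimate $\Sigma$ by trimmed batch means, and it suffices for valid termination at the oracle run length. The additional assumptions in earlier work serve to control rare large excursions, to which a sum of squares and an undelayed stopping rule are both sensitive.

Three limitations remain. First, Theorem~\ref{t:mbm}(b) concerns uniformity over batchings and assumes $\E[\tau_1\log\log\tau_1]<\infty$. We have not characterized strong consistency of mBM along a single prescribed sequence $b_n$. Second, the estimator in Theorem~\ref{t:rule}(b) is tailored to the chain, and we do not know whether Condition~\ref{c:max} can be dropped from Corollary~\ref{cor}(b). Third, all results are limits for a fixed chain. They give no finite-sample guarantee.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
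Acciaio, B., Beiglb\"ock, M., Penkner, F., Schachermayer, W. and Temme, J. (2013). A trajectorial interpretation of Doob's martingale inequalities. \emph{Ann. Appl. Probab.} 23.

Aldous, D. J. (1978). Weak convergence of randomly indexed sequences of random variables. \emph{Math. Proc. Cambridge Philos. Soc.} 83.

Anscombe, F. J. (1952). Large-sample theory of sequential estimation. \emph{Proc. Cambridge Philos. Soc.} 48.

Atchad\'e, Y. F. (2011). Kernel estimators of asymptotic variance for adaptive Markov chain Monte Carlo. \emph{Ann. Statist.} 39.

Banerjee, A. and Vats, D. (2022). Multivariate strong invariance principles in Markov chain Monte Carlo. arXiv:2211.06855.

Bednorz, W., {\L}atuszy\'nski, K. and Lata{\l}a, R. (2008). A regeneration proof of the central limit theorem for uniformly ergodic Markov chains. \emph{Electron. Commun. Probab.} 13.

Blanchet, J., Glynn, P. and Yang, W. (2026). Extending subsampling to sequential stopping. arXiv:2609.00717.

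Brown, A., Rosenthal, J. S. and Zhou, Q. (2026). Markov chain CLTs: resolving open problems. arXiv:2609.07819.

Chen, X. (1999). Limit theorems for functionals of ergodic Markov chains with general state space. \emph{Mem. Amer. Math. Soc.} 139.

Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory Probab. Appl.} 13.

Dehling, H., Fried, R., Sharipov, O. Sh., Vogel, D. and Wornowizki, M. (2013). Estimation of the variance of partial sums of dependent processes. \emph{Statist. Probab. Lett.} 83.

Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3.

Ge, M. and Liu, Y. (2026). Time-uniform dependent central limit theory. arXiv:2610.29288.

Gervini, D. and Yohai, V. J. (2002). A class of robust and fully efficient regression estimators. \emph{Ann. Statist.} 30.

Glynn, P. W. and Whitt, W. (1992). The asymptotic validity of sequential stopping rules for stochastic simulations. \emph{Ann. Appl. Probab.} 2.

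Glynn, P. W. and Whitt, W. (1993). Limit theorems for cumulative processes. \emph{Stochastic Process. Appl.} 47.

Glynn, P. W. and Whitt, W. (2002). Necessary conditions in limit theorems for cumulative processes. \emph{Stochastic Process. Appl.} 98.

Jones, G. L., Haran, M., Caffo, B. S. and Neath, R. (2006). Fixed-width output analysis for Markov chain Monte Carlo. \emph{J. Amer. Statist. Assoc.} 101.

Li, H. and Qin, Q. (2024). Multivariate strong invariance principle and uncertainty assessment for time in-homogeneous cyclic MCMC samplers. arXiv:2405.10194.

Meyn, S. P. and Tweedie, R. L. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.

Mykland, P., Tierney, L. and Yu, B. (1995). Regeneration in Markov chain samplers. \emph{J. Amer. Statist. Assoc.} 90.

Nummelin, E. (1984). \emph{General Irreducible Markov Chains and Non-Negative Operators}. Cambridge University Press.

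Pengel, A., Yang, J. and Zhou, Z. (2024). Gaussian approximation and output analysis for high-dimensional MCMC. arXiv:2407.05492.

Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22.

Stein, C. (1945). A two-sample test for a linear hypothesis whose power is independent of the variance. \emph{Ann. Math. Statist.} 16.

Thorisson, H. (2000). \emph{Coupling, Stationarity, and Regeneration}. Springer.

Vats, D., Flegal, J. M. and Jones, G. L. (2019). Multivariate output analysis for Markov chain Monte Carlo. \emph{Biometrika} 106; arXiv:1512.07713.

Wu, W. B. (2009). Recursive estimation of time-average variance constants. \emph{Ann. Appl. Probab.} 19.

Wu, W. B. and Zhao, Z. (2007). Inference of trends in time series. \emph{J. R. Stat. Soc. Ser. B} 69.
\par}

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
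\appendix

\section{Preliminaries}\label{app:pre}

Below, $c$ and $C$ are positive constants and $C_0$ is a finite random variable. All may change from line to line. For a batching and a process $U$, write $\Delta_kU=U_{t_k}-U_{t_{k-1}}$.

Let $\mathcal G_j=\sigma(T_0,\dots,T_j,X_0,\dots,X_{T_j})$. Under $\Pr_\nu$ we count time 0 as $T_0$. We use two standard facts (Nummelin, 1984; Meyn and Tweedie, 2009, Section 17.3).
\begin{enumerate}
\item[(R1)] Given $\mathcal G_j$, the chain and its marks restart from $X_{T_j}$. This state has law $\nu$ and is independent of $(T_0,\dots,T_j,X_0,\dots,X_{T_j-m_0})$.
\item[(R2)] $\mu:=\E\tau_1=m_0/\E_F\beta$ and $\nu\le F/\E_F\beta$. Also $\E\sum_{T_0<t\le T_1}f(X_t)=\mu\E_Ff$ for $f\ge0$.
\end{enumerate}
Put $\mathcal H_0=\sigma(T_0)$ and $\mathcal H_j=\sigma(\mathcal G_{j-1},T_j)$. By (R1), $(\omega_i)_{i>j}$ is a copy of $(\omega_i)_{i\ge1}$ independent of $\mathcal H_j$. This remains true when $j$ is a stopping time of this filtration. In particular the tours are stationary and 1-dependent, the $\tau_j$ are iid, and the $X_{T_j}$ are iid.

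Tour $j$ \emph{starts} at $T_{j-1}$ and \emph{covers} the times in $(T_{j-1},T_j]$. Let $\mathcal B$ be a set of tours and $I$ an interval of $|I|$ integers. Summing over the possible starting times gives
\begin{equation}\label{eq:cover}
\Pr(\text{a tour in }\mathcal B\text{ covers a point of }I)\le\E[\tau_1+|I|-1;\ \omega_1\in\mathcal B].
\end{equation}

Define
\[
J(t)=\min\{j\ge1:T_{j-1}\ge t\}\le t+1,\qquad\mathcal F_t=\mathcal H_{J(t)},\qquad R_t=T_{J(t)}-t .
\]
Then $X_0,\dots,X_t$, $R_t$, and the tours before $J(t)$ are $\mathcal F_t$-measurable. The tours after $J(t)$ are independent of $\mathcal F_t$. Since $\tau_j=o(j)$, we have $R_t=o(t)$ almost surely.

The intervals $(t_{k-1},t_{k-1}+\min(R_{t_{k-1}},b)]$ are disjoint, and each lies in the union of $(0,T_0]$ and two tours. For any $y$, their total length is thus at most $T_0+2ya+\sum_{j\le t_a+1}\tau_j1\{\tau_j>y\}$. By the strong law, almost surely
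\begin{equation}\label{eq:resid}
\sum_{k=1}^a\min(R_{t_{k-1}},b)=o(ab)\quad\text{as }b\to\infty,\text{ uniformly in }a\ge2\text{ and }r<2b .
\end{equation}

For a mean zero function $\phi$ of a tour, put $\phi_j=\phi(\omega_j)$ and $M^\phi_t=\sum_{j<J(t)}\phi_j$. Suppose $\phi$ is square integrable. The FCLT for 1-dependent sequences and $J(t)/t\to1/\mu$ show that $M^\phi$ obeys an FCLT with covariance
\[
\Sigma_\phi=\mu^{-1}\E[\phi_1\phi_1^T+\phi_1\phi_2^T+\phi_2\phi_1^T].
\]

The process $M^\phi$ is a sum of two \emph{parity martingales}, formed from the even and from the odd tours. To see this, let $J^*(t)$ be the first $j\ge1$ of the given parity with $T_{j-1}\ge t$, and use the filtration $\mathcal A_t=\mathcal H_{J^*(t)-1}$. The increment at time $t+1$ is
\[
1\{T_{J^*(t)-1}=t\}\,\phi(\omega_{J^*(t)}).
\]
The indicator is $\mathcal A_t$-measurable, and the tour is a copy of $\omega_1$ independent of $\mathcal A_t$. So the increments have conditional mean zero and conditional second moment at most $\E\|\phi_1\|^2$.

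Finally, let $Z_j=S_{T_j}-S_{T_{j-1}}$, which is integrable with mean zero by (R2). Put $u(x)=\E[Z_1\mid X_{T_0}=x]$, $u_j=u(X_{T_j})$, and
\[
D_j=Z_j+u_j-u_{j-1},\qquad\Omega_j=\max_{T_{j-1}\le s,t\le T_j}\|S_t-S_s\|,\qquad H_j=\Omega_j+\|u_j\|,
\]
with $H_0=0$. Telescoping gives
\begin{equation}\label{eq:approx}
\|S_t-M^D_t\|\le C_0+H_{J(t)-1}.
\end{equation}
By \eqref{eq:cover}, the right side is bounded in probability, uniformly in $t$.

The CLT criterion in the next lemma is a regenerative form of known ones; see in particular Brown et al.\ (2026). We need the stronger conclusion about the concentration function
\[
\psi_A(l)=\int\sup_{z\in\mathbb R^p}{\Pr}_x(\|S_l-z\|<A\sqrt l)\,\nu(dx).
\]
The supremum may be taken over rational $z$, so the integrand is measurable.

\begin{lemma}\label{l:dich}
If $\E\|D_1\|^2<\infty$, the CLT holds with $\Sigma=\Sigma_D$. Otherwise $\psi_A(l)\to0$ for every $A$, and $\|S_n\|/\sqrt n\to\infty$ in probability.
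\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:approx}. For the second we may take $p=1$, and we work under $\Pr_\nu$. Join the tours in pairs $\Pi_i=(\omega_{2i-1},\omega_{2i})$, with sums $G_i$ and lengths $\ell_i$. Given all the endpoints $X_{T_{2i}}$, the pairs are independent, and the law of each depends only on its own two endpoints. Let $\Pi_i'$ be conditionally independent copies, with sums $G_i'$ and lengths $\ell_i'$.

We claim that $\E(G_1-G_1')^2=\infty$. Otherwise $G_1-v$ is square integrable, where $v=\E[G_1\mid X_{T_0},X_{T_2}]$. Now $\E[G_1\mid\mathcal G_1]=Z_1+u_1$. Since $X_{T_2}$ is independent of $\mathcal G_1$, we also have $\E[v\mid\mathcal G_1]=\E[G_1\mid X_{T_0}]=u_0$. Hence $D_1=\E[G_1-v\mid\mathcal G_1]$ is square integrable, a contradiction.

Call $i$ \emph{close} if $|G_i-G_i'|+|\ell_i-\ell_i'|\le y$. Build a path by choosing $\Pi_i$ or $\Pi_i'$ with a fair coin when $i$ is close, and choosing $\Pi_i$ otherwise. By symmetry the path has law $\Pr_\nu$. Do this twice with independent coins. The two paths, indexed by $(1)$ and $(2)$, share $X_0$ and are conditionally iid given all $(\Pi_i,\Pi_i')$.

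The differences between their pair sums are bounded, centered, 1-dependent and uncorrelated. They have variance $v_y/2$, where $v_y=\E[(G_1-G_1')^2;\ 1\text{ is close}]$. The differences between their pair lengths are also bounded martingale differences. Let $I$ be the last $i$ with $T^{(1)}_{2i}\le l$. Then $I/l\to1/(2\mu)$, and
\[
l^{-1/2}\Big(S^{(1)}_{T^{(1)}_{2I}}-S^{(2)}_{T^{(2)}_{2I}}\Big)\overset d\to N\big(0,v_y/(4\mu)\big).
\]
Both times in this display are $l+O_P(\sqrt l)$, by tightness of the renewal age and Doob's inequality.

For fixed $C$, we have $\max_{|t-l|\le C\sqrt l}|S_t-S_l|=o_P(\sqrt l)$. Under $\Pr_F$ this follows from stationarity and the ergodic theorem, and it transfers to $\Pr_\nu$ by (R2). So $l^{-1/2}(S^{(1)}_l-S^{(2)}_l)$ has the same normal limit. For any measurable $z(\cdot)$, Jensen's inequality gives
\[
{\Pr}_\nu(|S_l-z(X_0)|<A\sqrt l)^2\le\Pr(|S_l^{(1)}-S_l^{(2)}|<2A\sqrt l).
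\]
Thus $\limsup_l\psi_A(l)^2\le\Pr(|N(0,v_y/(4\mu))|\le2A)$, which tends to 0 as $y\to\infty$. Finally, for any initial distribution, (R1) gives
\[
\Pr(\|S_n\|<A\sqrt n)\le\Pr(T_0>n/2)+\sup_{l\ge n/2}\psi_{2A}(l)\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:tail}
Suppose the CLT holds. Then Condition~\ref{c:max} is equivalent to $\Pr(\Omega_1>x)=O(x^{-2})$, and implies $\Pr(H_1>x)=O(x^{-2})$. If it fails, there are $n_i\to\infty$ and $x_i$ with $x_i/\sqrt{n_i}\to\infty$ such that, for every $\delta\in(0,1/2)$,
\begin{equation}\label{eq:spike}
\Pr\big(\|S_t\|>x_i/2\text{ for some }t\in[(1-2\delta)n_i,(1-\delta)n_i]\big)\to1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\Omega_1$ has tail $O(x^{-2})$. Then so does $u_1-u_0=D_1-Z_1$. Since $u_0$ and $u_1$ are independent, so does $u_1$, and hence $H_1$. Therefore $\max_{j\le n}H_j=O_P(\sqrt n)$, and \eqref{eq:approx} gives Condition~\ref{c:max}.

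Otherwise choose $x_i\to\infty$ with $y_i=x_i^2\Pr(\Omega_1>x_i)\to\infty$, and put $n_i=\lceil x_i^2/\sqrt{y_i}\rceil$. Then $n_i$, $x_i/\sqrt{n_i}$ and $n_i\Pr(\Omega_1>x_i)$ all tend to infinity. With probability tending to one, the interval in \eqref{eq:spike} contains all tours whose indices lie in a deterministic range of length $\delta n_i/(2\mu)$. The even tours in this range are independent, so one of them has $\Omega_j>x_i$ with probability tending to one. This proves \eqref{eq:spike}, which contradicts Condition~\ref{c:max}.
\end{proof}

\section{Proofs of Theorems \ref{t:rule} and \ref{t:delay}}

Let $T$ denote either stopping time. The term $n^{-1}$ forces $T\to\infty$ as $\epsilon\to0$. By \eqref{eq:cons}, the ratio of the two sides of the stopping criterion is $(1+o(1))\sqrt{n_\epsilon/n}$ as $n\to\infty$, uniformly in $\epsilon$. Hence $T/n_\epsilon\to1$ and $\Sigma_T\to\Sigma$ almost surely. The FCLT for $M^D$ gives $M^D_T/\sqrt T\overset d\to N_p(0,\Sigma)$. By \eqref{eq:approx}, validity follows once we show
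\begin{equation}\label{eq:need}
H_{J(T)-1}=o_P(\sqrt{n_\epsilon}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:rule}]
(a) By \eqref{eq:cover} and Lemma~\ref{l:tail}, for $\eta,\delta>0$,
\[
\Pr\Big(\max_{|t-n_\epsilon|\le\delta n_\epsilon}H_{J(t)-1}>\eta\sqrt{n_\epsilon}\Big)\le\E[\tau_1;H_1>\eta\sqrt{n_\epsilon}]+C\delta/\eta^2 .
\]
Letting $\epsilon\to0$ and then $\delta\to0$ gives \eqref{eq:need}.

(b) Take $n_i,x_i$ from Lemma~\ref{l:tail}, with $n_{i+1}\ge4n_i$, and choose $\epsilon_i$ so that $n_{\epsilon_i}=n_i$. For fixed $\delta$, each of the following has probability tending to one:
\begin{enumerate}
\item[(i)] $T^*(\epsilon_i)>(1-\delta)n_i$;
\item[(ii)] the event in \eqref{eq:spike};
\item[(iii)] $(1-2\delta)V_n+n^{-1}\le\epsilon_iK_n$ for all $n\in[(1-2\delta)n_i,(1-\delta)n_i]$.
\end{enumerate}
The same is then true with $\delta=\delta_i<1/4$ tending to zero slowly enough. Call the interval in (iii) the $i$th window. The windows are disjoint.

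Set $\lambda_n=(1-2\delta_i)^2$ if $n$ is in the $i$th window and $\|S_n\|>x_i/2$, and $\lambda_n=1$ otherwise. Then $\lambda_n\to1$, so the new stopping time $T$ at tolerance $\epsilon_i$ exceeds $n_i/2$ with probability tending to one. When this and (i)--(iii) occur, $T$ is the first time in the $i$th window with $\|S_T\|>x_i/2$. Thus $\|S_T\|/\sqrt T\to\infty$ in probability, and the coverage tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:delay}]
The event $\{T=n\}$ belongs to $\mathcal F_{n'}$. If $R_{n'}<n-n'$, then $n$ is covered by a tour with index larger than $J(n')$. These tours are independent of $\mathcal F_{n'}$. Apply \eqref{eq:cover} conditionally on $\mathcal F_{n'}$ and sum over $n$ to obtain
\[
\Pr(H_{J(T)-1}>y)\le\Pr\big(R_{\lfloor\gamma T\rfloor}\ge T-\lfloor\gamma T\rfloor\big)+\E[\tau_1;H_1>y].
\]
The first term tends to zero because $R_t=o(t)$ almost surely. The second is small for large $y$. This gives \eqref{eq:need}.
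\end{proof}

\section{Proof of Theorem \ref{t:mbm}}

We first treat the processes $M^\phi$. The pathwise form of Doob's inequality in the next proof is due to Acciaio et al.\ (2013).

\begin{lemma}\label{l:energy}
There is an absolute constant $C$ such that, for real $\phi$ with mean zero and finite variance, almost surely
\[
\limsup\frac1{ab}\sum_{k=1}^a(\Delta_kM^\phi)^2\le C\,\E\phi_1^2
\]
along every sequence satisfying Condition~\ref{c:ll}.
\end{lemma}

\begin{proof}
Let $x_0=0,x_1,\dots$ be real numbers with increments $e_s$, running maximum $\overline x_s$ and running minimum $\underline x_s$. Since $x_s(\overline x_s-\overline x_{s-1})\ge(\overline x_s^2-\overline x_{s-1}^2)/2$, summation by parts gives
\[
\sum_{s\le l}\overline x_{s-1}e_s\le\overline x_lx_l-\overline x_l^2/2\le x_l^2-\overline x_l^2/4 .
\]
Apply this to $x$ and to $-x$, and use $x_l^2=\sum e_s^2+2\sum x_{s-1}e_s$. With $o_l=\overline x_l^2+\underline x_l^2$ we obtain
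\begin{equation}\label{eq:doob}
o_l\le8\sum_{s\le l}e_s^2+\sum_{s\le l}h_se_s,\qquad h_s=16x_{s-1}-4\overline x_{s-1}-4\underline x_{s-1},\qquad h_s^2\le400\,o_{s-1}.
\end{equation}

Assume $\E\phi_1^2=1$. Let $N=2^i$, and let $B$ be a power of two with $B\le N/(A\log\log N)$, where $A$ is a large absolute constant. Split $\phi$ into three pieces according as
\[
|\phi|\le\sqrt N/i,\qquad\sqrt N/i<|\phi|\le\sqrt N,\qquad|\phi|>\sqrt N,
\]
and center each piece. The three centering constants are at most $i/\sqrt N$, $i/\sqrt N$ and $1/\sqrt N$ in absolute value.

Let $U$ be a parity martingale of one of the pieces, with increments $e_s$. Divide $(0,N]$ into blocks of length $B$ and apply \eqref{eq:doob} to $U$ afresh in each block. Let $Q_t$ be the sum of the values of $o$ over the completed blocks and the current block at time $t$. Then
\[
Q_t\le8\sum_{s\le t}e_s^2+\Xi_t,\qquad\Xi_t=\sum_{s\le t}h_se_s,\qquad h_t^2\le400Q_{t-1},\qquad\sum_{s\le t}h_s^2\le400BQ_{t-1}.
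\]
We claim that almost surely $Q_N\le25N$ for all large $N$ and all allowed $B$.

Consider the third piece. Since $\sum_i2^i\Pr(\phi_1^2>2^i)<\infty$, eventually $|\phi_j|\le\sqrt N$ for all $j\le N$. The increments are then at most $N^{-1/2}$, so $Q_N\le2B\le2N$.

For the other two pieces, the strong law gives $\sum_{s\le N}e_s^2\le2\sum_{j\le N}\phi_j^2+2i^2\le3N$ eventually. Let $\sigma$ be the first time $Q$ exceeds $25N$, or $N$ if there is none. For large $N$, the event $Q_N>25N$ then implies $\Xi_\sigma>N$. Up to time $\sigma$ we have $|h_s|\le100\sqrt N$ and $\sum h_s^2\le10^4BN$.

For the first piece we use the inequality of Freedman (1975). A martingale started at zero, with increments bounded by $k$ and predictable variation at most $v$, exceeds $x$ with probability at most $\exp\{-x^2/(2v+2kx/3)\}$. Here $k=200N/i$ and $v=10^4BN$, so
\[
\Pr(\Xi_\sigma>N)\le\exp\{-c\min(N/B,i)\}.
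\]
If $A$ is large, this is at most $i^{-3}+e^{-ci}$. There are at most $i+1$ values of $B$, so the bounds are summable.

For the second piece, let $v_i=\E[\phi_1^2;\ 2^i/i^2<\phi_1^2\le2^i]$. Chebyshev's inequality gives $\Pr(\Xi_\sigma>N)\le10^4v_iB/N$, and the sum over $B$ is at most $Cv_i/\log i$. A given value $x$ of $\phi_1^2$ contributes to $v_i$ for at most $C\log\log x$ indices $i$, each with $\log i\ge c\log\log x$. Hence $\sum_iv_i/\log i<\infty$. The Borel--Cantelli lemma proves the claim.

Given a batching, take powers of two with $b\le B<2b$ and $t_a\le N<2t_a$. Under Condition~\ref{c:ll} this pair is eventually allowed. A batch meets at most two blocks, a block meets at most three batches, and an increment of $U$ within a block has square at most $2o$. Thus $\sum_k(\Delta_kU)^2\le12Q_N\le1200ab$. Finally, $M^\phi$ is a sum of six such martingales.
\end{proof}

\begin{lemma}\label{l:emp}
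Let $\phi$ be $\mathbb R^p$-valued and square integrable, with mean zero. Almost surely, along every sequence satisfying Condition~\ref{c:ll}, the empirical distribution of $\xi_k=b^{-1/2}\Delta_kM^\phi$, $k\le a$, converges to $N_p(0,\Sigma_\phi)$ in the Wasserstein distance $\mathcal W_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:energy} and continuity of $\Sigma_\phi$ in $\phi\in L^2$, we may assume that $\phi$ is bounded. Let $G\sim N_p(0,\Sigma_\phi)$. Let $f$ be either $\|x\|^2$ or a member of a countable family of bounded Lipschitz functions that determines weak convergence. In this proof we allow offsets $r<2b$.

Given $\mathcal F_{t_{k-1}}$, the increment $\Delta_kM^\phi$ differs by a bounded amount from $M'_l$. Here $l=(b-R_{t_{k-1}})^+$, and $M'$ is an independent copy of $M^\phi$ under $\Pr_\nu$. Azuma's inequality for the parity martingales shows that $M'_l/\sqrt b$ is sub-Gaussian, uniformly in $l\le b$. This has two consequences.

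First, with the CLT for $M'$ it gives $\max_{l\le b}|\E f(M'_l/\sqrt b)-\E f(\sqrt{l/b}\,G)|\to0$. Therefore
\begin{equation}\label{eq:bias}
\big|\E[f(\xi_k)\mid\mathcal F_{t_{k-1}}]-\E f(G)\big|\le o(1)+C\min(R_{t_{k-1}}/b,1),
\end{equation}
where the $o(1)$ term is deterministic. Second, the martingale differences $\eta_k=f(\xi_k)-\E[f(\xi_k)\mid\mathcal F_{t_{k-1}}]$ have uniformly bounded conditional exponential moments. For each $\delta>0$, Bernstein's bound gives
\begin{equation}\label{eq:conc}
\Pr\Big(\Big|\sum_{k\le a}\eta_k\Big|>\delta a\Big)\le2e^{-c_\delta a}.
\end{equation}

Fix $a$ and a power of two $B$, and put $w=\lceil B/a^2\rceil$. Call $(b',r')$ \emph{coarse} if $B\le b'<2B$, $0\le r'<2B$, and $w$ divides both $b'-B$ and $r'$. There are at most $Ca^4$ coarse pairs. Rounding any $(b,r)$ with $B\le b<2B$ down to a coarse pair moves each endpoint by at most $(a+1)(w-1)\le2B/a$. By the maximal form of Azuma's inequality, $M^\phi$ oscillates by at most $\delta\sqrt B$ on every interval $[jB/a,(j+3)B/a]$, $0\le j\le2a(a+1)$, except with probability $Ca^2e^{-c_\delta a}$.

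So this oscillation bound, and $|\sum\eta_k|\le\delta a$ for all coarse pairs, hold except with probability $Ca^4e^{-c_\delta a}$. These probabilities are summable over pairs $(a,B)$ with $a\ge A\log\log B$, when $A=A(\delta,f)$ is large. Apply the Borel--Cantelli lemma for every $f$ and every rational $\delta$.

Now take any sequence satisfying Condition~\ref{c:ll}, and let $\xi_k'$ denote the variables of its coarse approximation. By \eqref{eq:resid}, \eqref{eq:bias} and the preceding paragraph, $a^{-1}\sum f(\xi_k')\to\E f(G)$ for every $f$. This is convergence in $\mathcal W_2$. Since $b'/b\to1$ and $\max_k\|\xi_k-\sqrt{b'/b}\,\xi_k'\|\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mbm}(a)]
Since $\|Z_1\|^2\le\Omega_1^2\le\Psi_1$, the tour sums are square integrable. Also $\|S_t-M^Z_t\|\le C_0+\Omega_{J(t)-1}$, with $\Omega_0=0$. So the CLT holds with $\Sigma=\Sigma_Z$, and Lemma~\ref{l:tail} gives Condition~\ref{c:max}.

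With $I_k=(t_{k-1},t_k]$, the contribution of tour $j$ to $\Delta_kS-\Delta_kM^Z$ is
\[
e_{jk}=\sum_{t\in I_k\cap(T_{j-1},T_j]}(Y_t-\theta)-Z_j1\{T_{j-1}+1\in I_k\}.
\]
It vanishes unless tour $j$ covers $t_{k-1}$ or $t_k$. So at most two tours contribute for each $k$, and at most $a+1$ contribute in all. A tour consists of complete batches and at most two incomplete ones, so $\sum_k\|e_{jk}\|^2\le2\cdot3\Psi_j+2\Psi_j=8\Psi_j$. Including the segment $(0,T_0]$, we obtain for every $y$
\[
\sum_{k\le a}\|\Delta_kS-\Delta_kM^Z\|^2\le C_0+24\Big((a+1)y+\sum_{j\le t_a}\Psi_j1\{\Psi_j>y\}\Big).
\]
Divide by $ab$, let $b\to\infty$, and then let $y\to\infty$. The strong law shows that the left side is $o(ab)$. By Lemma~\ref{l:emp}, the empirical distribution of $b^{-1/2}\Delta_kS$ converges to $N_p(0,\Sigma)$ in $\mathcal W_2$. Its covariance matrix is $(a-1)\Sigma_d/a$, so $\Sigma_d\to\Sigma$.
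\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mbm}(b)]
The assumptions and the Borel--Cantelli lemmas, the second applied to the even tours, give almost surely
\begin{equation}\label{eq:bc}
\limsup_j\Psi_j/j=\infty,\qquad\tau_j\log\log\tau_j=o(j).
\end{equation}
Fix a sample point at which \eqref{eq:bc} and the strong laws used below hold, and suppose the conclusion fails there. Then there is an integer $B$ such that $\tr\Sigma_d\le B$ for all \emph{admissible} batchings, meaning those with $b\ge B$ and $a\ge B\log\log b$.

We first remove the centering. Write $\bar Y(a,b)$ for the grand mean, with $r$ fixed. If $(a,b,r)$ is admissible, so are $(4a,b,r)$ and $(2a,2b,r)$, and these two have the same grand mean. By convexity,
\[
a\|\bar Y(a,b)-\bar Y(4a,b)\|^2\le\sum_{k\le4a}\|\bar Y_k-\bar Y(4a,b)\|^2\le4aB/b .
\]
Iterate this along $(2^ia,2^ib)$, whose grand means tend to $\theta$. We get $\|\bar Y(a,b)-\theta\|\le7\sqrt{B/b}$. Hence every admissible batching satisfies
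\begin{equation}\label{eq:unc}
\sum_{k\le a}\|\Delta_kS\|^2\le50Bab .
\end{equation}

Write $Y_t-\theta=(S_{t+B}-S_{t-1})-(S_{t+B}-S_t)$, and use \eqref{eq:unc} with $b=B$, $b=B+1$ and all offsets. This gives $\sum_{t\le n}\|Y_t-\theta\|^2=O(n)$.

Consider a family of intervals attaining $\Psi_j$, with common length $b$. If $b<B$, the Cauchy--Schwarz inequality gives $\Psi_j\le B\sum_{t\le T_j}\|Y_t-\theta\|^2=O(j)$. If $b\ge B$, the intervals are batches of a batching with $a=\lceil T_j/b\rceil\ge j/\tau_j$. Since $b\le\tau_j$, this batching is admissible for large $j$ by \eqref{eq:bc}. Then \eqref{eq:unc} gives $\Psi_j\le100BT_j=O(j)$. Both cases contradict \eqref{eq:bc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mbm}(c)]
Let $v_i=\Pr_\nu(im_0\text{ is marked})$, with $v_0=1$. For $i\ge1$, $v_i=\nu P^{(i-1)m_0}\beta$, so (R2) gives $v_i-\E_F\beta=O(i^{-m})$. Put $\Gamma(z)=\sum_{i\ge0}\Pr(\tau_1/m_0>i)z^i$. The renewal equation gives
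\[
\frac1{\Gamma(z)}-\frac1{\Gamma(1)}=(1-z)\sum_{i\ge0}(v_i-\E_F\beta)z^i,\qquad0<z<1 .
\]
The right side is $O((1-z)^{m'})$ with $m'=\min(m,1/2)$. Taking $z=1-1/n$ yields $\sum_{i\ge n}\Pr(\tau_1/m_0>i)=O(n^{-m'})$, so $\E\tau_1^{1+m'/2}<\infty$. If $m>1$, the right side is $O(1-z)$, and $\E\tau_1^2<\infty$.

Now assume \eqref{eq:vfj} and put $f=\|g-\theta\|$. The stationary chain has strong mixing coefficients $O(n^{-m})$. The covariance inequality of Davydov (1968) bounds the lag $n$ autocovariance of $f$ by $Cn^{-m\delta/(2+\delta)}$, which is summable. So the centered partial sums of $f$ are $O_P(\sqrt n)$ under $\Pr_F$, and hence under $\Pr_\nu$.

Apply Lemma~\ref{l:dich} to $f$, writing $Z,D,u$ for the corresponding quantities. It shows that $D_1\in L^2$. Write $Z_1=Z^\circ+Z^\bullet$, where $Z^\bullet$ is the sum of the last $m_0$ terms. By (R2), $Z^\bullet\in L^2$. By (R1), $D_1-Z^\bullet=(Z^\circ-u_0)+u_1$ is a sum of two independent variables, so $u_1\in L^2$. Therefore $Z_1\in L^2$. Finally, $\sqrt{\Psi_1}\le\sum_{T_0<t\le T_1}f(X_t)=Z_1+\tau_1\E_Ff$, which is square integrable.
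\end{proof}

\section{Proofs of Theorem \ref{t:trim} and Corollary \ref{cor}}

It suffices to fix $c_0>0$ and consider batchings with $a\ge c_0\log b$. Events of probability at most $Ce^{-3a/c_0}$ are summable over all such $(a,b,r)$. Here $\xi_k=b^{-1/2}\Delta_kS=\sqrt b(\bar Y_k-\theta)$.

\begin{proof}[Proof of Theorem~\ref{t:trim}(a)]
Call tour $j$ \emph{bad} if $H_j>y$, and put $\varrho=\E[\tau_1;H_1>y]$. Let $N$ count the bad tours of one parity that cover at least one of $t_0,\dots,t_a$. Given $\mathcal A_t$, the probability that such a tour starts at time $t<t_a$ is at most
\[
\pi_t=\Pr\big(H_1>y,\ \tau_1\ge\min\{t_k-t:t_k>t\}\big),\qquad\text{and}\qquad\sum_t\pi_t\le(a+1)\varrho .
\]
Hence $\E e^{\lambda N}\le\exp\{(e^\lambda-1)(a+1)\varrho\}$. Given $\delta>0$, take $\lambda=(1+3/c_0)/\delta$. Then take $y$ so large that $\varrho\le\delta$ and $2(e^\lambda-1)\varrho\le1$. This gives $\Pr(N\ge\delta a)\le e^{-3a/c_0}$. So almost surely $N<\delta a$ for both parities and all but finitely many batchings.

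Tour $j$ covers at most $1+\tau_j/b$ endpoints. By the strong law, the number of endpoints covered by bad tours is therefore eventually at most
\[
2\delta a+b^{-1}\sum_{j\le t_a}\tau_j1\{H_j>y\}\le5\delta a .
\]
By \eqref{eq:approx}, all but $10\delta a$ of the batches satisfy $\|\Delta_kS-\Delta_kM^D\|\le2(C_0+y)=o(\sqrt b)$. Since $\delta$ is arbitrary, Lemmas~\ref{l:dich} and \ref{l:emp} show that the empirical distribution of the $\xi_k$ converges weakly to that of $G\sim N_p(0,\Sigma)$. The rest of the proof is deterministic.

For the lower bound, take unit vectors $v_d$ and pass to a subsequence along which $v_d\to v$ and $a^{-1}\sum v_d^T\xi_k\to z\in[-\infty,\infty]$. Fatou's lemma gives $\liminf v_d^T\Sigma_dv_d\ge\E(v^TG-z)^2\ge v^T\Sigma v$, as required.

For the trimmed estimator, note that the coordinatewise median of the $\xi_k$ tends to 0. Let $x_k$ be $\xi_k$ minus this median, and let $v$ be the average of $\|x_k\|^2$ over the retained batches. If \eqref{eq:kurt} holds, the Paley--Zygmund inequality shows that
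\begin{equation}\label{eq:pz}
\|x_k\|^2\ge v/2\quad\text{for at least }s/16\text{ retained batches}.
\end{equation}

Suppose $\Sigma\ne0$. Then $\|G\|$ has a continuous law, and $\E\|G\|^4=(\tr\Sigma)^2+2\tr\Sigma^2\le3(\E\|G\|^2)^2$. So for each $q<1$ close enough to 1, inequality \eqref{eq:kurt} eventually holds at $\lceil qa\rceil$. Hence $s/a\to1$, inequality \eqref{eq:kurt} holds at $s$, and the retained $x_k$ converge weakly to $G$. By \eqref{eq:pz}, $v$ stays bounded. By \eqref{eq:kurt}, the fourth moment of the retained $x_k$ is at most $4v^2$. Their mean and covariance matrix therefore converge, and $\widetilde\Sigma_d\to\Sigma$.

Suppose $\Sigma=0$. When \eqref{eq:kurt} holds at $s$, \eqref{eq:pz} forces $v\to0$. Otherwise $s=\lceil3a/4\rceil$, and all retained $x_k$ tend to 0 uniformly. In both cases $\widetilde\Sigma_d\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trim}(b)]
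Fix $A$. By Lemma~\ref{l:dich}, $\varrho_b=\sup_{l\ge b/2}\psi_{3A}(l)\to0$. Call batch $k$ \emph{fresh} if $R_{t_{k-1}}\le b/2$. On this event, with $J=J(t_{k-1})$, the part of the batch after $T_J$ has length between $b/2$ and $b$. Condition on $\mathcal G_J$, and then average over $X_{T_J}$, which has law $\nu$ and is independent of $\mathcal F_{t_{k-1}}$. For any $\mathcal F_{t_{k-1}}$-measurable $z$, we obtain
\[
\Pr(k\text{ is fresh and }\|\xi_k-z\|<2A\mid\mathcal F_{t_{k-1}})\le\varrho_b .
\]

Suppose an open ball of radius $A$ contains the $\xi_k$ of $\lceil a/4\rceil$ fresh batches. Then all of them are within $2A$ of the earliest one. A union bound over sets of indices bounds the probability of this by $2^a\varrho_b^{a/4-1}$, which is at most $e^{-3a/c_0}$ for large $b$. By \eqref{eq:resid}, only $o(a)$ batches are not fresh. So almost surely, for large $b$, no open ball of radius $A$ contains more than $3a/8$ of the $\xi_k$.

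In any set of at least $3a/4$ batches, at least half of the $\xi_k$ are then at distance $A$ or more from the mean of that set. Both traces are at least $A^2/2$, and $A$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) follows from Theorems~\ref{t:delay} and \ref{t:trim}(a).

For (b), the CLT holds under $\Pr_F$ by Lemma~\ref{l:dich}, and
\[
\E_F\tr\Sigma_n\le\frac{a_n}{a_n-1}\cdot\frac{\E_F\|S_{b_n}\|^2}{b_n}\to\tr\Sigma .
\]
Together with the lower bound in Theorem~\ref{t:trim}(a), this gives $\Sigma_n\to\Sigma$ in probability under $\Pr_F$. A Harris ergodic chain can be coupled to agree with a stationary copy from some finite time on (Thorisson, 2000). This changes the batch sums by a bounded total amount, so $\Sigma_n\to\Sigma$ in probability for every initial distribution.

The lower bound gives $\liminf T^*(\epsilon)/n_\epsilon\ge1$ almost surely. Consistency at time $\lceil(1+\eta)n_\epsilon\rceil$, for each $\eta>0$, then gives $T^*(\epsilon)/n_\epsilon\to1$ in probability. At $T=T^*(\epsilon)$, the stopping criterion implies $|\Sigma_T|\le(1+o_P(1))|\Sigma|$. All eigenvalues of $\Sigma^{-1/2}\Sigma_T\Sigma^{-1/2}$ are at least $1-o(1)$, so $\Sigma_T\to\Sigma$ in probability. The proof of Theorem~\ref{t:rule}(a) now applies.
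\end{proof}

\section{Proof of Proposition \ref{p:sharp}}

We select an increasing subsequence inductively and relabel it. Put $L_0=0$ and
\[
L_i=\lfloor b_i^{2/3}\rfloor,\qquad p_i=\frac{2^{-i}}{10L_i},\qquad\pi_i=\frac{2^{-i}}{600(L_{i-1}+1)} .
\]
Since $\pi_i$ depends only on earlier choices and $a/\log b\to0$, we can arrange that
\[
L_i\ge100(L_{i-1}+1),\qquad(\pi_i/2)^{a_i+2}\ge b_i^{-1/12},\qquad L_{i+1}\ge(a_i+1)b_i .
\]
Let the tent height be $L_i$ with probability $p_i$, and 0 with the remaining probability. The mean height is finite.

Fix $i$ and drop it from $a,b,L,p,\pi$. A tent taller than $L$ begins by time $(a+1)b$ with probability at most $2^{-i}$, so we may replace such tents by empty excursions. Let $h_t$ be the current height within a tent. Then $S_t-h_t$ is a sum of independent signs, and $\max_{t\le(a+1)b}|S_t-h_t|=O_P(\sqrt{ab})=o_P(L)$.

We claim that, given the past at time $t-4L$, each of the events $h_t\le0.1L$ and $h_t\ge0.9L$ has probability at least $\pi$. Attach to each time in $[t-4L,t)$ a coin with success probability $p$ and an independent draw of a smaller height. At a sign state the chain uses height $L$ if the coin succeeds, and the smaller height otherwise. Any tent already in progress ends by time $t-2L$.

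With probability at least $1/2$ no coin succeeds, and then $h_t\le L_{i-1}\le0.1L$. For the other event, consider the path that ignores the coins. It visits a sign state at least $L/(30(L_{i-1}+1))$ times in $[t-L,t-0.9L]$. If the coin at one of these times is the only success, then $h_t\ge0.9L$. This has probability at least $pL/(60(L_{i-1}+1))=\pi$, which proves the claim.

Consider the offsets $r<b$ that are positive multiples of $4L$. There are at least $b^{1/3}/5$ of them for large $i$, and the times $r+kb$ are at least $4L$ apart. Say that $r$ \emph{survives stage $k$} if, for all $0\le j\le k$, we have $h_{r+jb}\le0.1L$ when $j$ is even and $h_{r+jb}\ge0.9L$ when $j$ is odd.

If $N$ offsets enter a stage, the claim shows that the number surviving it dominates a Binomial$(N,\pi)$ variable. It is therefore at least $\pi N/2$, except with probability $e^{-\pi N/8}$. As long as this has held at every earlier stage, $\pi N\ge b^{1/4}/5$. So some offset survives stage $a$, except with probability $(a+1)\exp(-b^{1/4}/40)\to0$.

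For that offset, with probability tending to one, the batch sums are alternately at least $0.7L$ and at most $-0.7L$. Any $3a/4$ of the batches include at least $a/4-1$ of each kind. Hence $\widetilde\Sigma_{(a,b,r)}\ge cL^2/b\to\infty$. \qed

\end{document}
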